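\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\upshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\fs}{\mathcal F}
\newcommand{\cc}{\mathcal C}
\newcommand{\dd}{\mathcal D}
\newcommand{\ee}{\mathcal E}
\newcommand{\nn}{\mathcal N}
\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSp}{\mathrm{PSp}}
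\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Dih}{\mathrm{Dih}}
\newcommand{\nrm}{\trianglelefteq}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\hat}{\widehat}
\renewcommand{\bar}{\overline}

\begin{document}

\title{Fusion Systems With a Strongly Closed Subgroup of Class Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D20; 20D05}
\keywords{Fusion systems; strongly closed subgroups; exotic fusion systems}

\begin{abstract}
We determine how a strongly closed subgroup of nilpotency class two is embedded in an arbitrary saturated fusion system, and classify the components which it meets non-centrally. Nothing is assumed about the ambient $p$-group or the $p$-core. This extends van Beek's classification of reduced fusion systems on $p$-groups of class two, and produces new simple exotic fusion systems at the primes $3$ and $5$.
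\end{abstract}

\maketitle

\section{Introduction}

Let $\fs$ be a saturated fusion system on a finite $p$-group $S$, and let $T$ be strongly closed in $\fs$. If $T$ is abelian then it is normal in $\fs$. This is the counterpart for fusion systems of Goldschmidt's theorem on strongly closed abelian subgroups \cite{Gol}. In this article we settle the next case, in which $T$ has nilpotency class two.

The closest earlier result is due to van Beek \cite{vB}, who extended the work of Gilman and Gorenstein \cite{GG} on simple groups. He assumes that $T=S$ and $O_p(\fs)=1$. He shows that $O^{p'}(\fs)$ is then a direct product of systems on Sylow $p$-subgroups of $\PSL_3(p^a)$, of $2$-fusion systems of $\PSp_4(2^a)$, and of $2$-fusion systems of groups between $\Alt(6)^m$ and $\Sym(6)^m$. We remove both assumptions. (Strongly closed $2$-subgroups of class two in finite groups were studied by Rowley \cite{Row}.)

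Once $T$ may be smaller than $S$, it need not support a normal subsystem, and there are further examples. For $q$ odd, a Sylow $p$-subgroup of $\PSp_4(q)$ supports a simple fusion system with a single class of essential subgroups, of order $q^2$. These generate a strongly closed subgroup of order $q^3$ and class two. See \cite{DRV,Oli} for $q=p$, and \cite{CP,HLL,GPSvB} in general. In Section~\ref{sec:ex} we deform this system to obtain systems $\dd(q,\pi)$, where $\pi$ is an \emph{admissible} triple of elements of $\mathrm{GF}(q)$. The known system is $\dd(q,0)$, and $\pi=0$ is the only admissible triple when $p\ge7$.

\begin{main}
Suppose that $\fs$ is a saturated fusion system on a finite $p$-group $S$, and that $T$ is a strongly closed subgroup of class at most two. Let $\cc_1,\dots,\cc_n$, supported on $S_1,\dots,S_n$, be those components of $\fs$ for which $T_i:=T\cap S_i$ is not contained in $Z(\cc_i)$. Then for each $i$ one of the following holds:
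\begin{enumerate}
\item $T_i=S_i$, and $\cc_i/Z(\cc_i)$ is a simple system on a Sylow $p$-subgroup of $\PSL_3(p^a)$;
\item $p=2$, $T_i=S_i$, and $\cc_i/Z(\cc_i)$ is a simple system on a Sylow $2$-subgroup of $\PSp_4(2^a)$ with $a\ge2$; or
\item $p$ is odd, $|S_i:T_i|=q$ and $\cc_i/Z(\cc_i)\cong\dd(q,\pi)$ for some power $q$ of $p$ and some admissible $\pi$.
\end{enumerate}
Moreover, there is a strongly closed subgroup $B\le T$ centralizing $T_1\cdots T_n$ such that:
\begin{enumerate}[label=(\alph*)]
\item $C_B(B\cap O_p(\fs))\le O_p(\fs)$;
\item $T/BT_1\cdots T_n$ is elementary abelian, and is trivial unless either $p=2$ and some $S_i\cong\Dih(8)$, or $p=3$ and \textup{(iii)} occurs;
\item if $T\cap O_p(\fs)=1$, then $B=1$, each $\cc_i$ is simple, and $T=T_1\times\dots\times T_n\times A$ with $A$ elementary abelian.
\end{enumerate}
\end{main}

The simple systems in (i) and (ii) are known: they are those of $\PSL_3(p^a)$ and $\PSp_4(2^a)$, and the simple systems on $p^{1+2}_+$ listed by Ruiz and Viruel \cite{RV}. See \cite[Propositions 4.1 and 4.2]{vB}. When $T=S$, case (iii) cannot occur and (c) gives the factors in van Beek's theorem, with $A$ accounting for the subgroups of $\Sym(6)^m$.

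\begin{thmE}
Let $q=p^m$ be odd and let $\pi=(a,b,c)$ be admissible. Then $\dd(q,\pi)$ is simple and exotic. For admissible $\pi'$, we have $\dd(q,\pi)\cong\dd(q,\pi')$ if and only if there is $\nu\in\mathrm{GF}(q)^\times$ such that $\pi'$ is Galois conjugate to $(\nu^6a,\nu^5b,\nu^3c)$ when $p=3$, or to $(0,\nu^3b,0)$ when $p>3$.
\end{thmE}

To our knowledge, the systems with $q>p$ and $\pi\neq0$ are new. For $q=3^m>3$ there are more than $q^2/m$ isomorphism classes. We record two consequences of the Main Theorem.

\begin{corA}
A simple fusion system has a non-abelian strongly closed subgroup of class two if and only if it is one of the simple systems in \textup{(i)--(iii)}. That subgroup is proper exactly in case \textup{(iii)}.
\end{corA}

\begin{corB}
Let $p$ be odd and let $\fs$ be any saturated fusion system on a $p$-group of class two. Then $O^{p'}(\fs)=\fs_0\times\cc_1\times\dots\times\cc_n$, where $\fs_0$ is constrained and each $\cc_i$ is a simple system on a Sylow $p$-subgroup of some $\PSL_3(p^{a_i})$.
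\end{corB}

The proof in \cite{vB} takes a minimal counterexample and separates a component type case from a characteristic $p$ case. From the latter we borrow the observation that two essential subgroups whose centers do not commute give natural $\SL_2(q)$-modules. Otherwise our route is different. We make non-commutation the adjacency relation of a graph, show that the graph is a disjoint union of cliques, and build one component of $\fs$ from each clique having an edge. We use neither the main theorem of \cite{vB} nor any computation. The classification of finite simple groups enters only in the proof that $\dd(q,\pi)$ is exotic. The argument depends on $T'$ being central in $T$, and we make no claim about groups $T$ of class three.

Our notation follows \cite{AKO} and \cite{Asc}, and maps act on the right. We use coprime action freely, including the fact that automorphisms of a $p$-group which centralize the factors of an invariant series generate a $p$-group.

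\section{Group Theory Preliminaries}

Let $A$ be a strongly closed $p$-subgroup of a finite group $G$. Each Sylow $p$-subgroup contains exactly one conjugate of $A$, and
\begin{equation}\label{sc}
\text{elements of conjugates of $A$ which generate a $p$-group lie in a single conjugate of $A$.}
\end{equation}
The first lemma is a version for strongly closed subgroups of Henke's recognition theorem \cite{Hen}.

\begin{lemma}\label{SL2}
Let $G$ act on a finite abelian $p$-group $V$, let $A$ be an abelian strongly closed $p$-subgroup of $G$, and set $L=\gen{A^G}$. Suppose that
\begin{enumerate}
\item $[V,A,A]=1$ and $C_L(V)$ is a $p$-group;
\item some $H<G$ contains $N_G(A_0)$ for all $1\ne A_0\le A$; and
\item $|V:C_V(B)|\le|B|$ for some $1\ne B\le A$.
\end{enumerate}
Set $q=|A|$. Then $B=A$, and $V/C_V(L)$ is a natural module on which $L$ induces $\SL_2(q)$. There are exactly $q+1$ conjugates of $A$, and they induce the $q+1$ Sylow $p$-subgroups of $\SL_2(q)$.
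\end{lemma}

\begin{proof}
If $1\neq a\in A\cap A^g$, then $A$ and $A^g$ are conjugate in $C_G(a)\le H$, so $g\in H$. We may therefore call $Hg$ the \emph{type} of the non-trivial elements and subgroups of $A^g$. Call two of them \emph{opposite} if their types differ. By \eqref{sc}, opposite elements do not generate a $p$-group. If $1\ne a\in A$ fixes $Hg$, then $a\in H^g$, so $a\in A^{gh}$ for some $h\in H^g$, and $Hg=H$. Thus each conjugate of $A$ is semiregular on the types other than its own.

For now let $q=|B|$. Let $B_1,B_2$ be opposite conjugates of $B$, and set $M=\gen{B_1,B_2}$ and $C=C_V(M)$.

\textbf{(1)} $|V:C_V(B)|=q$ and $|V:C|=q^2$.

Since $|V:C|\le q^2$, we may assume that $M$ is minimal among subgroups generated by two opposite conjugates of $B$. If $C_V(B_2)=C$ then also $C_V(B_1)=C$, so $[V,M,M]=1$ and $M$ is a $p$-group, a contradiction. Choose $v\in C_V(B_2)\setminus C$. For $1\ne b\in B_1$ we have $M=\gen{B_2,B_2^b}$, so $v^b\notin vC$. Hence $b\mapsto[v,b]C$ embeds $B_1$ in $C_V(B_1)/C$. This gives $q\le|C_V(B_1):C|\le|V:C_V(B_2)|\le q$, proving (1).

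The $q+1$ members of $\mathcal X=\{B_1\}\cup B_2^{B_1}$ are pairwise opposite. By (1), the groups $W_X=C_V(X)/C$ for $X\in\mathcal X$ have order $q$ and meet pairwise trivially, so they cover $V/C$. As $B_1$ is regular on $\mathcal X\setminus\{B_1\}$, an element $1\ne b\in B_1$ has fixed subgroup $W_{B_1}$ on $V/C$. So a commutator $[w,b]\ne1$ with $w\in V$ lies in $C_V(B_1)\setminus C$. Since the pair $B_1,B_2$ was arbitrary,

\textbf{(2)} if $b$ lies in a conjugate of $B$ and $[w,b]\neq1$, then no conjugate of $B$ opposite to $b$ centralizes $[w,b]$.

Every element of $V$ is centralized by a member of $\mathcal X$, so by (2) every type occurs in $\mathcal X$. Thus $|G:H|=q+1$, whence $|A|\le q$ and $A=B$. If $A^g$ and $X\in\mathcal X$ have the same type, then $X$ centralizes $[V,A^g]$ by (2). So $\gen{A^g,X}$ is a $p$-group and $A^g=X$. Hence $\mathcal X=A^G$ and $L=M$.

Write $V/C=W_1\oplus W_2$ additively, where $W_i=W_{B_i}$. Commutation with $B_1$ and $B_2$ gives additive groups $\Phi\le\mathrm{Hom}(W_2,W_1)$ and $\Psi\le\mathrm{Hom}(W_1,W_2)$ of order $q$, whose non-zero members are invertible. In both cases the graphs of these members are the remaining $W_X$. So the non-zero members of $\Psi$ are the inverses of those of $\Phi$. Identify $W_1$ with $W_2$ so that $1\in\Phi$. For $\psi\in\Psi\setminus\{0,1\}$, Hua's identity gives $\psi=1-(1+(\psi^{-1}-1)^{-1})^{-1}\in\Phi$, so $\Phi=\Psi$. Thus $\Phi$ is the set of right multiplications of a finite semifield with the right inverse property. Such a semifield is a field, by the theorems of Skornyakov--San Soucie and Artin--Zorn \cite[Chapter VI]{HP}. The lemma follows.
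\end{proof}

For $q$ odd and $\F=\mathrm{GF}(q)$, let $\F(i)$ denote the group $(\F,+)$ with $\lambda\in\F^\times$ acting as multiplication by $\lambda^i$. The cubes span a subfield with more than $q/3$ elements, so $\F(3)$ is irreducible over $\mathrm{GF}(p)$. Similarly $\F(2)$ is irreducible.

\begin{lemma}\label{wt}
Let $q=p^m$ be odd. All maps below are $\F^\times$-equivariant and additive in each variable.
\begin{enumerate}
\item A map $\F(3)\to\F(1)$ is a scalar multiple of $u\mapsto u^{1/3}$ if $p=3$, and is zero otherwise.
\item An alternating map from $\F(3)\times\F(3)$ to $\F(2)$ or $\F(0)$ is zero.
\item If $q>p$, a map $\F(2)\times\F(3)\to\F(1)$ is a scalar multiple of $y^{1/3}u^{1/9}$ if $p=3$, a scalar multiple of $(yu)^{1/5}$ if $p=5$, and zero otherwise.
\item If $p=3$, a map $\F(-1)\times\F(3)\to\F(0)$ has the form $g(x^3u)$ with $g$ additive.
\item If $q>p$, then $\F(-1)\not\cong\F(3)$.
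\end{enumerate}
\end{lemma}

\begin{proof}
A biadditive map $\F(r)\times\F(s)\to\F(t)$ is uniquely a sum of terms $\gamma_{ij}x^{p^i}y^{p^j}$ with $i,j\in\mathbb Z/m$. Equivariance forces $\gamma_{ij}=0$ unless $rp^i+sp^j\equiv t\pmod{q-1}$, and the same holds in one variable. We compare base $p$ digits. In (i), $3p^j\equiv1$ requires $p=3$ and $j=-1$. In (ii), $\gamma_{ii}=0$, and for $i\ne j$ the residue of $3p^i+3p^j$ has two non-zero digits and is less than $q-1$. In (iii), $2p^i+3p^j\equiv1$ requires a carry, so that $(p,i,j)=(3,-1,-2)$ or $(5,-1,-1)$. In (iv) we get $i=j+1$. In (v), $q-1$ does not divide $p^j+3$ for $0\le j<m$.
\end{proof}

\section{Fusion Systems}

Throughout this section, $\fs$ is saturated on $S$. Recall that a saturated subsystem $\nn$ on a strongly closed subgroup $R$ is \emph{normal} if the following hold:
\begin{itemize}
\item $\nn$ is $\Aut_\fs(R)$-invariant;
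\item $\nn$ and $\Aut_\fs(R)$ generate all $\fs$-morphisms between subgroups of $R$; and
\item each $\alpha\in\Aut_\nn(R)$ extends in $\fs$ to $RC_S(R)$ with $[C_S(R),\alpha]\le Z(R)$.
\end{itemize}

\begin{definition}
Let $T$ be strongly closed and $P<T$. Let $H_P$ consist of those elements of $\Aut_\fs(P)$ which are composites of restrictions of $\fs$-isomorphisms between subgroups of $T$ of order greater than $|P|$. Say that $P$ is \emph{$T$-essential} if $H_P\neq\Aut_\fs(P)$.
\end{definition}

The next lemma is the usual proof of Alperin's fusion theorem, carried out inside $T$.

\begin{lemma}\label{alp}
Let $T$ be strongly closed, of any class.
\begin{enumerate}
\item The set of $T$-essential subgroups is closed under $\fs$-conjugacy. The morphisms between subgroups of $T$ are generated by $\Aut_\fs(T)$ and the groups $\Aut_\fs(P)$ with $P$ fully normalized and $T$-essential.
\item Let $Q\le S$ be fully normalized, or normalized by $T$. Then $\Aut_T(Q)$ is strongly closed in $\Aut_\fs(Q)$. If $R\le N_T(Q)$ and $\alpha\in\Aut_\fs(Q)$ normalizes $\Aut_R(Q)$, then $\alpha$ extends to $QR$.
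\item Let $P$ be fully normalized and $T$-essential. If $R\le T$ is normalized by $P$ and $\Aut_R(P)\le O_p(\Aut_\fs(P))$, then $R\le P$. In particular, $C_T(P)\le P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $P<T$ is carried to a given fully normalized conjugate by a morphism defined on $N_S(P)$, and so on $N_T(P)>P$. Part (i) follows by downward induction on $|P|$.

In (ii), if $T\le N_S(Q)$ then such a morphism for $Q$ maps $T$ to itself. So we may assume that $Q$ is fully normalized. If $t\in N_T(Q)$ and $c_t^\alpha\in\Aut_S(Q)$, then $\alpha$ extends to $Q\gen t$ and sends $t$ into $T$. This proves strong closure, and the rest is the extension axiom.

For (iii), let $R_0$ be the preimage in $N_T(P)$ of $\Aut_T(P)\cap O_p(\Aut_\fs(P))$. By (ii) this intersection is normal in $\Aut_\fs(P)$, and every element of $\Aut_\fs(P)$ extends to $R_0$. Hence $R_0=P$, so $N_{RP}(P)=P$ and $R\le P$.
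\end{proof}

\begin{proposition}\label{facts}
The following hold.
\begin{enumerate}
\item If $Z\le Q$ are strongly closed and $Q'\le Z\le Z(Q)$, then $Q\nrm\fs$.
\item Let $T\le Q$ with $T$ strongly closed. Then $\fs/T$ is saturated, and $Q$ is strongly closed in $\fs$ if and only if $Q/T$ is strongly closed in $\fs/T$.
\item If $C_S(J)\le J\nrm S$, there is a finite group $G$ with Sylow $p$-subgroup $S$ such that $C_G(J)\le J\nrm G$ and $\fs_S(G)=N_\fs(J)$.
\item A component of $\fs$ commutes with every other component and with $O_p(\fs)$.
\item If $S=S_1\times S_2$ with both factors strongly closed, then the full subcategories $\fs_i$ on $S_i$ are saturated and $O^{p'}(\fs)=O^{p'}(\fs_1)\times O^{p'}(\fs_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
See \cite[I.4.6, \S II.5, I.4.9]{AKO} for (i)--(iii), \cite[Chapter 9]{Asc} for (iv), and \cite[Propositions 3.3 and 3.4]{AOV} for (v).
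\end{proof}

\begin{proposition}\label{sat}
Let $H$ be a finite group with a normal Sylow $p$-subgroup $R$. Let $\mathcal P$ be an $H$-invariant set of abelian subgroups of $R$ of equal order, each satisfying $C_R(P)=P$. Suppose we are given groups $\SL_2(q)\cong M_P\le\Aut(P)$ for $P\in\mathcal P$, permuted by $H$. Assume that $\Aut_R(P)$ is a Sylow $p$-subgroup of $M_P$ whose normalizer in $M_P$ lies in $\Aut_H(P)$. Then $\gen{\fs_R(H),M_P\mid P\in\mathcal P}$ is saturated.
\end{proposition}

\begin{proof}
The members of $\mathcal P$ are minimal centric subgroups, $\fs_R(H)$ has no essential subgroups, and $\Aut_H(P)$ is strongly $p$-embedded in $M_P\Aut_H(P)$. So this is a special case of \cite[Proposition 5.1]{BLO}.
\end{proof}

\section{The Fusion Systems $\dd(q,\pi)$}\label{sec:ex}

Let $q$ be odd and $\F=\mathrm{GF}(q)$. Call $\pi=(a,b,c)\in\F^3$ \emph{admissible} if
\[a=0\text{ unless }p=3;\qquad b=0\text{ unless }p\le5\text{ and }q>p;\qquad c=0\text{ unless }p=3\text{ and }q>p.\]
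If $p=3$, set $f(y,u)=by^{1/3}u^{1/9}$ and $g(s)=bs^{1/9}+cs^{1/3}$. If $p=5$, set $f(y,u)=b(yu)^{1/5}$ and $g=0$. Otherwise set $f=g=0$. Consider the following modules for $\Theta=\F^\times$:
\[X_0=\F(-1),\quad Y_0=\F(2),\quad D=\F(1),\quad U=\F(3),\quad I=g(\F)\le\F(0).\]
Since $\Theta$ is a $p'$-group, extensions of $U$ by $D$ as $\mathbb Z\Theta$-modules are classified by their $p$-th power maps, which range over $\mathrm{Hom}_\Theta(U,D)$. Let $\tilde U$ be the extension with $p\tilde u=au^{1/p}$, where $u$ denotes the image of $\tilde u$ in $U$.

Make $A=\tilde U\oplus Y_0\oplus I$ a Lie ring in which $\tilde U$ and $Y_0\oplus I$ are abelian and
\begin{equation}\label{br}
[y+e,\tilde u]=f(y,u)+eu^{1/3}\in D\qquad(y\in Y_0,\ e\in I).
\end{equation}
We also view $A$ as a group through the Baer correspondence $v\cdot w=v+w+\frac12[v,w]$. Let $x\in X_0$ centralize $I$ and act by
\begin{equation}\label{act}
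\tilde u^x=\tilde u+xu+g(x^3u)+\tfrac12x^2u,\qquad y^x=y+xy.
\end{equation}
Here $xu\in Y_0$ and $g(x^3u)\in I$, while $\frac12x^2u$ and $xy$ lie in $D$. This is an action of $(\F,+)$. It preserves the bracket because $f(xu,u')+g(x^3u)u'^{1/3}$ is symmetric in $u$ and $u'$. All of these formulae are $\Theta$-equivariant, so $\Theta$ acts on $S=X_0\ltimes A$. For $\pi=0$, $S$ is a Sylow $p$-subgroup of $\PSp_4(q)$.

Put $V=X_0\times D$, $P=V\times I$ and $T=PY_0$. Then $T$ is normal in $S\Theta$, has class two and index $q$ in $S$, and equals $N_S(P)$. Also $C_S(P)=P$, and $T\Theta$ centralizes $I$ and induces a Borel subgroup of $\SL(V)\cong\SL_2(q)$ on $V$. Letting $\SL(V)$ centralize $I$, we define
\[\dd(q,\pi)=\gen{\fs_S(S\Theta),\SL(V)}.\]
This system is saturated by Proposition~\ref{sat}, and $T$ is strongly closed in it.

\section{The Graph of $T$-essential Subgroups}

We work under the following hypothesis until the end of the proof of the Main Theorem.

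\begin{hypothesis}
$\fs$ is saturated on $S$, $T$ is strongly closed of class at most two, and $\ee$ is the set of $T$-essential subgroups.
\end{hypothesis}

Let $P\in\ee$. Mapping $N_S(P)$ so that $P$ becomes fully normalized shows that $C_T(P)\le P$. Hence $T'\le Z(T)\le Z(P)$ and $P\nrm T$, and this mapping restricts to an element of $\Aut_\fs(T)$. So Lemma~\ref{alp}(ii) and (iii) apply to every member of $\ee$. Set
\[L_P=\gen{\Aut_T(P)^{\Aut_\fs(P)}},\qquad X_P=O^p(L_P),\qquad V_P=[P,X_P].\]

\begin{lemma}\label{basic}
For $P\in\ee$, the group $L_P$ centralizes $P/Z(P)$ and $P'$, and $C_{L_P}(V_P)$ is a $p$-group. Also $V_P\le Z(P)$ and $P=C_T(V_P)=C_T(Z(P))$. The morphisms between subgroups of $T$ are generated by $\Aut_\fs(T)$ and the groups $X_P$.
\end{lemma}

\begin{proof}
$T$ centralizes $P/Z(P)$ and $P'$, and hence so does $L_P$. A $p'$-element of $C_{L_P}(V_P)$ lies in $X_P$, so it centralizes $P/V_P$ and is trivial. Now Lemma~\ref{alp}(iii) gives $C_T(V_P)\le P$. Since $\Aut_T(P)$ is strongly closed, $X_P$ is transitive on its conjugates, and its normalizer extends to $T$. So the last statement follows from Lemma~\ref{alp}(i).
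\end{proof}

Make $\ee$ into a graph by writing $P\sim R$ when $[Z(P),Z(R)]\neq1$. Equivalently, $Z(R)\not\le P$.

\begin{lemma}\label{edge}
Let $P\sim R$. Then $T=PZ(R)$ and $Z(P)\cap R=Z(T)$, and $|T:P|=|T:R|=|Z(P):Z(T)|=:q$. The conclusions of Lemma~\ref{SL2} hold for $\Out_\fs(P)$ acting on $Z(P)$, with $A=T/P$.
\end{lemma}

\begin{proof}
Hypotheses (i) and (ii) of Lemma~\ref{SL2} hold with $H=H_P/\Inn(P)$, by Lemmas~\ref{alp}(ii) and \ref{basic}. We have $|Z(P):C_{Z(P)}(Z(R))|=|Z(P)R/R|$. By symmetry we may assume that this is at most $|Z(R)P/P|$. Then Lemma~\ref{SL2} applies with $B=Z(R)P/P$ and shows that the two numbers are equal. So it applies to $R$ as well.
\end{proof}

In particular, if $P$ is not isolated, then
\begin{equation}\label{nat}
[v,t]\text{ is not centralized by }L_P\text{ whenever }v\in Z(P)\setminus Z(T)\text{ and }t\in T\setminus P.
\end{equation}

\begin{proposition}\label{clique}
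Let $\Gamma$ be a connected component of $\ee$ containing an edge. Then any two members $P\neq R$ of $\Gamma$ are adjacent, and $Y=Z(P)Z(R)$ does not depend on the pair. Moreover $K:=C_T(Y)=P\cap R$ and $T=YK$.
\end{proposition}

\begin{proof}
Let $P\sim R$, and define $Y$ and $K$ from this pair. By Lemma~\ref{edge}, $T=YK$ and $|Y:Z(T)|=q^2$. Let $Q\sim P$ and $z\in Z(Q)\setminus Z(T)$. Then $z\notin P$ and $C_T(z)=Q$, so $[z,T]$ has order $q$. By \eqref{nat}, $[z,Z(P)]$ already has order $q$ and meets $P'$ trivially. Write $z=yk$ with $y\in Y$ and $k\in K$. Then $[k,K]=[z,K]\le[z,T]\cap P'=1$, so $k\in Z(T)$. Thus $Z(Q)\le Y$. If $Q\not\sim R$, then $Z(Q)\le Y\cap R=Z(R)$, and $Q=R$ by orders. The proposition follows.
\end{proof}

From now on, a \emph{clique} means such a component $\Gamma$. We write $q,Y,K$ and $D=Y'$ for its data, adding a subscript $\Gamma$ when necessary. Set $T_\Gamma=\gen{V_P\mid P\in\Gamma}$ and $\bar Y=Y/Z(T)$. For $P\in\Gamma$ put
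\[M_P=\gen{\Aut_Y(P)^{\Aut_\fs(P)}},\qquad C_P=C_P(M_P).\]

\begin{lemma}\label{MP}
Let $P\in\Gamma$.
\begin{enumerate}
\item $M_P\cong\SL_2(q)$ has natural module $P/C_P$, $X_P=O^p(M_P)$ and $P=V_PC_P$. Every $M_P$-invariant subgroup of $P$ not in $C_P$ contains $V_P$.
\item $V_P$ is elementary abelian, $V_P\cap Z(T)=D$, $K=DC_P$ and $Y=T_\Gamma Z(T)$.
\item If $p$ is odd or $q=2$, then $P=V_P\times C_P$. If $p=2$, then $|\Gamma|=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Aut_T(P)=\Aut_Y(P)\Inn(P)$. The normalizer of $\Aut_T(P)$ extends to $T$, and so preserves $\Gamma$ and $Y$. Hence $\Aut_Y(P)$ has exactly $q+1$ conjugates, any two of which generate $M_P$. Each centralizes a subgroup of index $q$ in $P$, so $|P:C_P|\le q^2$. By Lemma~\ref{edge}, $P=Z(P)C_P$ and $M_P$ induces $\SL_2(q)$ on $P/C_P$.

The kernel $N$ of this action normalizes each conjugate of $\Aut_Y(P)$ and meets it trivially, so $N\le Z(M_P)$. By the three subgroups lemma $N$ centralizes $[P,M_P]$, and so $N=1$. The rest of (i) follows, since $L_P=M_P\Inn(P)$ and $X_P$ acts non-trivially on the irreducible module $P/C_P$.

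The group $V_P$ lies in the subgroup of $Z(P)$ generated by the conjugates of $[Z(P),T]$. This has exponent $p$ because $T/P$ does. We have $Z(P)=V_PZ(T)$ and $D=[V_P,T]$. Since $V_P=[V_P,M_P]$, Gasch\"utz's lemma gives $V_P\cap C_P\le[V_P,T]$, and (ii) follows.

The first part of (iii) is coprime action of $Z(M_P)$, or of $X_P$ if $q=2$. Suppose that $p=2$ and that $P,R,Q\in\Gamma$ are distinct. An element of $V_Q\setminus Z(T)$ has the form $uvz$, with $u\in V_P\setminus Z(T)$, $v\in V_R\setminus Z(T)$ and $z\in Z(T)$. Squaring gives $[u,v]=z^{-2}\in C_P$, against \eqref{nat}.
\end{proof}

\begin{proposition}\label{commute}
Let $P\in\Gamma$ and $Q\in\ee\setminus\Gamma$. Then $X_Q$ centralizes $V_P$, and $M_P$ centralizes $V_Q$.
\end{proposition}

\begin{proof}
We have $Y\le Q$ and $Z(Q)\le K$. Also $L_Q$ centralizes $D\le Q'$.

\underline{Case 1: $q>2$.} Choose an element of order $q-1$ in $N_{M_P}(\Aut_Y(P))$, and extend it to a $p'$-element $k\in\Aut_\fs(T)$. Then $C_P(k)=C_P$, and $k$ centralizes $K/D$ and $T/Y$. So $k$ normalizes $Q$ and centralizes $Z(Q)/D$. Therefore $[L_Q,k]$ centralizes $Q/Z(Q)$, $Z(Q)/D$ and $D$, and is a normal $p$-subgroup of $L_Q$.

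By \eqref{sc}, $k$ normalizes each conjugate of $\Out_T(Q)$. It then centralizes each conjugate, since these meet $O_p(\Out_\fs(Q))$ trivially. So $k$ centralizes $L_Q/\Inn(Q)$, and $L_Q$ normalizes both $C_{Z(Q)}(k)$ and $[Q,k]$. As $Z(Q)=C_{Z(Q)}(k)D$, we get $V_Q\le C_{Z(Q)}(k)\le C_P$.

Next, $[Q,k]=[Y,k]$ and $Y/D$ is abelian, so $[Q,k]\cap V_Q\le D$. Thus $X_Q$ centralizes $[Q,k]D/D$ and $D$. It therefore centralizes $[Q,k]D$, which contains $V_P$.

\underline{Case 2: $q=2$.} The subgroup $W=P\cap Q$ is invariant under $L_P$ and $L_Q$, and $V=Z(W)$ contains $Z(P)Z(Q)$. The normal closure of $\Aut_T(W)$ centralizes $W/V$, so it acts on $V$ with kernel a $2$-group. By Lemma~\ref{alp}(ii), it follows that \eqref{sc} holds for the abelian group $\bar A$ induced by $T$ on $V$.

Let $M\cong\Sym(3)$ be the group induced on $V$ by $M_P$, and let $t\in M$ be the involution induced by $Y$. Then $V=V_P\times C_V(M)$. Also $X_Q$ commutes with $t$, since it centralizes $Q/Z(Q)$.

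Suppose that some $X_Q$-conjugate of $M$ contains an involution $s\notin M$. Then $\gen{s,t}\cong\Sym(3)$. As $|V:C_V(s)|=2$, $s$ centralizes a non-trivial element of $V_P$, and this element generates $[V,r]$ for some involution $r\in M$. So $\gen{r,s}$ is a $2$-group, and $r,s$ lie in one conjugate of $\bar A$. In particular they commute, so $r\ne t$ and $\gen{r,t,s}\cong\Sym(4)$. But now $r$, $s$ and $(rs)^t$ lie in conjugates of $\bar A$ and generate $\Dih(8)$, against \eqref{sc}.

Hence $X_Q$ normalizes $M$. It fixes $t$ and is generated by elements of odd order, so it centralizes $M$. Therefore $X_Q$ centralizes $V_P$ and normalizes $C_V(M)$, and $V_Q\le[V,X_Q]\le C_V(M)$.
\end{proof}

Let $\hat T$ be the product of the groups $T_\Gamma$, which commute pairwise. Let $B$ be the intersection of $T$ with all $C_P$, for $P$ non-isolated. Let $O$ be the intersection of $B$ with all isolated members of $\ee$.

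\begin{proposition}\label{global}
The subgroups $\hat T$ and $B$ are strongly closed, and $C_B(O)\le O\nrm\fs$. For $K_0=C_T(\hat T)$ we have $T=\hat TK_0$, $B\le K_0$ and $K_0'\le O$, and $K_0/B$ is elementary abelian. Every element of $\Aut_\fs(\hat T)$ is a restriction of an element of $\Aut_\fs(T)$.
\end{proposition}

\begin{proof}
Let $Q$ be isolated. By Proposition~\ref{commute}, $X_Q$ centralizes $\hat T$ and $V_Q\le B$. As $Z(Q)$ lies in every member of $\ee$, we get $V_Q\le Z(O)$. For non-isolated $P$, the group $X_P$ centralizes $B$, and $[P,X_P]\le\hat T\not\le P$.

So Lemma~\ref{basic} gives the last statement, and shows that $\hat T$, $B$, $O$ and $Z(O)$ are strongly closed. By Proposition~\ref{facts}(i), $O\nrm\fs$. Also $C_B(O)\le C_T(V_Q)=Q$ for all isolated $Q$, so $C_B(O)\le O$.

Finally $K_0=\bigcap_\Gamma K_\Gamma$, and $K_0/B$ embeds in the product of the groups $P/C_P$. Hence $K_0'\le B\cap Z(T)\le O$. The factorization $T=\hat TK_0$ follows from $T=T_\Gamma K_\Gamma$ for all $\Gamma$.
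\end{proof}

\section{The Action on a Clique}

Fix a clique $\Gamma$. We first extend $M_P$ beyond $T$.

\begin{lemma}\label{ext}
Let $P\in\Gamma$ be fully normalized. Set $P^*=C_S(V_P)$, and let $L^*$ be the normal closure of $\Aut_{T_\Gamma}(P^*)$ in $\Aut_\fs(P^*)$. Then $L^*$ restricts onto $M_P$ with kernel a $p$-group, and $[P^*,O^p(L^*)]\le V_P$. A $p'$-element of $L^*$ which normalizes $\Aut_T(P)$ extends to a $p'$-element of $\Aut_\fs(P^*T)$ centralizing $P^*T/T_\Gamma$.
\end{lemma}

\begin{proof}
Since $P^*\cap T=P$, the group $P^*$ normalizes $P$ and $T_\Gamma$. As $M_P$ is normal in $\Aut_\fs(P)$ and faithful on $V_P$, it commutes with $\Aut_{P^*}(P)$. So each element of $M_P$ extends to $P^*$, and $L^*$ restricts onto $M_P$. We have $[P^*,T_\Gamma]\le T_\Gamma\cap P\le Z(P)$, so $L^*$ centralizes $P^*/Z(P)$. This gives the assertions on the kernel and on $O^p(L^*)$.

Let $k$ be a $p'$-element as in the statement. Then $\Aut_T(P^*)$ and its conjugate under $k$ generate a group which centralizes $P^*/P$ and induces $\Aut_T(P)$ on $P$. This is a $p$-group. By \eqref{sc} and Lemma~\ref{alp}(ii), $k$ extends to $P^*T=P^*T_\Gamma$. A suitable power of the extension is the required $p'$-element.
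\end{proof}

\begin{lemma}\label{rigid}
Let $P\in\Gamma$. If $\alpha\in\Aut_\fs(T)$ centralizes $V_P$, then $\alpha$ acts on $T_\Gamma$ as conjugation by an element of $V_P$.
\end{lemma}

\begin{proof}
We may assume that $P$ is fully normalized. The group $N=C_{\Aut_\fs(T)}(V_P)$ normalizes $P$ and $Y$, and centralizes $Z(P)/Z(T)$ and $T/P$. So it induces a $p$-group on $\bar Y$. We claim that this action is trivial. If $p=2$, this holds because $N$ normalizes the other member of $\Gamma$.

Let $p$ be odd. As $T$ is fully automized in $N_\fs(P)$, the group $P^*$ induces a Sylow $p$-subgroup of $N$. By Lemma~\ref{ext}, the involution of $M_P$ extends to an automorphism of $P^*T$ centralizing $P^*/V_P$. On $\bar Y$ this extension commutes with $P^*$, inverts $Z(P)/Z(T)$ and centralizes the quotient. So $P^*$ normalizes both eigenspaces and centralizes $\bar Y$, proving the claim.

Thus $\alpha$ normalizes every member of $\Gamma$. Fix $R\in\Gamma\setminus\{P\}$. Then $\alpha$ acts semilinearly on $R/C_R$, and centralizes the line $DC_R/C_R$ and the quotient by it. After multiplying $\alpha$ by an element of $\Aut_{V_P}(T)$, we may assume that it centralizes $R/C_R$. It then commutes with $M_R$, and so centralizes $V_R$ by the three subgroups lemma. This completes the proof if $p=2$.

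If $p$ is odd and $Q\in\Gamma$, then $V_Q\le V_PV_RZ(T)$. Hence $[V_Q,\alpha]\le[Z(T),\alpha]\cap V_Q\le C_P\cap D=1$.
\end{proof}

Consider those elements of $\Aut_\fs(T)$ which normalize $V_P$ and act on it as elements of $M_P$. Let $\Theta_P$ be their image in $\Out(T_\Gamma)$. By Lemma~\ref{rigid}, $\Theta_P$ is cyclic of order $q-1$. Set $\Lambda=\gen{\Theta_P\mid P\in\Gamma}$, and note that the stabilizer of $P$ in $\Lambda$ normalizes $\Theta_P$.

\begin{proposition}\label{Lambda}
If $p$ is odd then $\Lambda$ is faithful on $\bar Y$. For any $p$, one of the following holds:
\begin{enumerate}
\item $\Lambda$ is a $p'$-group; or
\item $p$ is odd and $\Lambda=U\rtimes\Theta_P$. Here $U\cong\F(3)$ is regular on $\Gamma$, and acts on $\bar Y\cong\F^2$ as the group of transvections with some axis $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $p=2$, the two groups $\Theta_P$ normalize each other and (i) holds. Let $p$ be odd. For distinct $P,R\in\Gamma$, the group $V_PV_R$ is an extension of $V_P$ by a complement to $D$ in $V_R$. So it is isomorphic to a Sylow $p$-subgroup of $\SL_3(q)$. Thus $\bar Y$ is a plane over $\F=\mathrm{GF}(q)$, whose lines are the images of the centralizers of non-central elements of $Y$. The field is recovered as the ring of endomorphisms preserving each line, so $\Lambda$ acts semilinearly.

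Identify $P\in\Gamma$ with the line $Z(P)/Z(T)$. The element of $\Theta_P$ acting as $\lambda$ on $D$ acts as $\lambda^{-1}$ on this line and as $\lambda^2$ on the quotient. Hence $\Lambda$ acts linearly. An element acting trivially on $\bar Y$ centralizes $D$ and acts on $V_P$ as an element of $T_\Gamma$. So it is trivial by Lemma~\ref{rigid}.

A transvection in $\Lambda$ with axis $P\in\Gamma$ would normalize $\Theta_P$, and hence centralize it. This is impossible, as $\Theta_P$ contains an element with eigenvalues $-1$ and $1$. So no transvection in $\Lambda$ has its axis in $\Gamma$.

Assume that $p$ divides $|\Lambda|$. By Dickson's theorem \cite[II.8.27]{Hup}, the image of $\Lambda$ in $\PGL_2(q)$ either has a normal Sylow $p$-subgroup, or is $\PSL_2(q_0)$ or $\PGL_2(q_0)$ for a power $q_0$ of $p$, or is $\Alt(5)$ with $p=3$. Suppose that the Sylow $p$-subgroup is not normal. If it has order $q$, then every line is an axis, a contradiction. Otherwise $q\ge p^2$ and $q_0\le q/p$. The image of $\Theta_P$ is cyclic of order $(q-1)/(3,q-1)$, which exceeds both $q/p+1$ and $5$. This is again a contradiction.

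So $\Lambda$ has a normal subgroup $U\neq1$ of transvections with a common axis $\ell\notin\Gamma$. Since $\Theta_P$ acts on the full transvection group as on the irreducible module $\F(3)$, we get $|U|=q$. Then $\Gamma$ consists of all lines other than $\ell$, and (ii) holds.
\end{proof}

We call $\Gamma$ \emph{semisimple} in case (i), and \emph{affine} in case (ii).

\begin{lemma}\label{split}
We have $K=D\cdot\bigcap_{P\in\Gamma}C_P$, except possibly when $q=2$, or when $p=3$ and $\Gamma$ is affine. If $p$ is odd and $\Gamma$ is semisimple, then $T_\Gamma$ is isomorphic to a Sylow $p$-subgroup of $\SL_3(q)$.
\end{lemma}

\begin{proof}
Let $p=2<q$ and $\Gamma=\{P,R\}$. Take $k$ as in Case 1 of Proposition~\ref{commute}, for $R$ in place of $P$. It normalizes $C_P$, centralizes $K/D$ and has $C_K(k)=C_R$. So $C_P\le(C_P\cap C_R)D$.

Let $p$ be odd. The extensions to $T$ of the groups $N_{M_P}(\Aut_Y(P))$ generate a group centralizing $K/D$. An element of this group which is trivial on $\bar Y$ centralizes $D$ and normalizes $C_P$, so it centralizes $K=D\times C_P$. Hence $\Lambda$ acts on $K$, and $C_K(\Theta_P)=C_P$.

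If $\Gamma$ is semisimple, then $K=DC_K(\Lambda)$, as required. Moreover $T_\Gamma/D=[T_\Gamma/D,\Lambda]$ is abelian, so it has no non-trivial fixed points. Thus $Z(T_\Gamma)=D$ and $T_\Gamma=V_PV_R$. If $\Gamma$ is affine and $p\ge5$, then for $z\in C_P$ the map $U\to D$, $u\mapsto[z,u]$, is zero by Lemma~\ref{wt}(i). So $C_P$ does not depend on $P$.
\end{proof}

\section{Constructing the Components}

Put $J=\hat TC_S(\hat T)$, and let $G$ be a model for $N_\fs(J)$ as in Proposition~\ref{facts}(iii). Then $\hat T\nrm G$ and $\Aut_G(\hat T)=\Aut_\fs(\hat T)$, and $C_S(\hat T)$ is a normal Sylow $p$-subgroup of $C_G(\hat T)$. By Proposition~\ref{global}, $G$ permutes the groups $T_\Gamma$ and $V_P$, together with the actions of the $M_P$ on $P\cap\hat T$.

Call a $p'$-element $g\in G$ \emph{$\Gamma$-toral} if
\begin{itemize}
\item $[J,g]\le T_\Gamma$;
\item $g$ centralizes $T_\Delta$ for every clique $\Delta\ne\Gamma$; and
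\item for some $P\in\Gamma$, $g$ normalizes $V_P$ and acts on it as an element of $M_P$.
\end{itemize}
The automorphisms of $P^*T$ provided by Lemma~\ref{ext} normalize $J$, so they are induced by $\Gamma$-toral elements. Let $H_\Gamma$ be generated by $T_\Gamma$ and the $\Gamma$-toral elements. Then $G$ permutes the groups $H_\Gamma$. Conjugating each $P$ to be fully normalized, we see that $H_\Gamma$ has image $\Lambda$ in $\Out(T_\Gamma)$.

\begin{lemma}\label{HG}
$H_\Gamma/T_\Gamma\cong\Lambda$, and $[H_\Gamma,H_\Delta]=1$ for $\Gamma\ne\Delta$.
\end{lemma}

\begin{proof}
The group $C_{H_\Gamma}(T_\Gamma)$ centralizes $J/T_\Gamma$ and $T_\Gamma$, so it is a $p$-group. It centralizes $\hat T$, so it lies in $J$. Hence $H_\Gamma/T_\Gamma$ is an extension of $\Lambda$ by a central $p$-subgroup $N$, and it is generated by $p'$-elements. If $\Gamma$ is semisimple, this forces $N=1$. Otherwise $H_\Gamma/T_\Gamma=W\rtimes\Theta$, where $W/N\cong U$, $\Theta\cong\Theta_P$ and $W=[W,\Theta]$. By Lemma~\ref{wt}(ii), $W$ is abelian, and so $N\le C_W(\Theta)=1$.

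The groups $H_\Gamma$ and $H_\Delta$ normalize each other. By the first part, their intersection lies in $Z(T_\Gamma)\cap Z(T_\Delta)$, which is central in both. So for $h\in H_\Delta$, commutation with $h$ is a homomorphism from $H_\Gamma$ to a $p$-group. It is trivial on $T_\Gamma$ and on $p'$-elements, and hence on $H_\Gamma$.
\end{proof}

Let $S_\Gamma=O_p(H_\Gamma)$, a Sylow $p$-subgroup of $H_\Gamma$. Put
\[H=\prod_\Gamma H_\Gamma\nrm G,\qquad\hat S=\prod_\Gamma S_\Gamma\nrm G,\qquad S^\Gamma=\prod_{\Delta\ne\Gamma}S_\Delta.\]
Then $\hat S\le S$, and $\hat S/\hat T$ is abelian and acts faithfully on $\hat T/Z(\hat T)$. For $P\in\Gamma$, set $P_\Gamma=P\cap T_\Gamma=V_PZ(T_\Gamma)$ and $\hat P=P_\Gamma S^\Gamma$.

\begin{lemma}\label{hatP}
The action of $M_P$ on $P_\Gamma$ extends in $\fs$ to an action on $\hat P$ which centralizes $S^\Gamma$.
\end{lemma}

\begin{proof}
If $p=2$ then $\hat P\le P$, and Proposition~\ref{commute} applies. Let $p$ be odd. Conjugating in $G$, we may assume that $P$ is fully normalized. Consider the involutions of $L^*$ which restrict to the involution of $M_P$, and let $C$ be their common fixed subgroup in $P^*$. Each of them is induced by a $\Gamma$-toral element, so $S^\Gamma\le C$ by Lemma~\ref{HG}. Now $C$ is $L^*$-invariant and $C\cap V_P=1$, so $O^p(L^*)$ centralizes $C$. Since $T_\Gamma$ also centralizes $S^\Gamma$ and $M_P=X_P\Aut_{T_\Gamma}(P)$, the lemma holds.
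\end{proof}

Let $\cc_\Gamma$ be the fusion system on $S_\Gamma$ generated by $\fs_{S_\Gamma}(H_\Gamma)$ and the groups $M_P$ acting on $P_\Gamma$, for $P\in\Gamma$. We have $N_{S_\Gamma}(P_\Gamma)=T_\Gamma$ and $C_{S_\Gamma}(P_\Gamma)=P_\Gamma$. So $\cc_\Gamma$ is saturated by Proposition~\ref{sat}.

By Lemmas~\ref{HG} and \ref{hatP}, the morphisms of $\cc_\Gamma$ extend in $\fs$ by the identity on $S^\Gamma$, and $S_\Gamma\cap S^\Gamma\le Z(\cc_\Gamma)$. Hence multiplication maps the direct product of the $\cc_\Gamma$, with central kernel, onto a subsystem $\nn$ of $\fs$ on $\hat S$. This central product is saturated, and each $\cc_\Gamma$ is normal in it \cite[Chapter 2]{Asc}.

\begin{theorem}\label{normal}
$\nn$ is normal in $\fs$.
\end{theorem}

\begin{proof}
\textbf{(1)} $\hat S$ is strongly closed in $\fs$.

We may assume that $p$ is odd. The groups $J$ and $R=\hat SJ$ are the preimages in $S$ of normal subgroups of $\Aut_\fs(\hat T)$. So their images $\bar J$ and $\bar R$ are strongly closed in $\bar\fs=\fs/\hat T$. Let $W=\hat S/\hat T\nrm\bar S$. Since $[J,H]\le\hat T$, we have $\bar R=W\times\bar J$. For each affine $\Gamma$, choose a $\Gamma$-toral element inverting some $V_P$, and let $t$ be the product of these elements. Then $t$ inverts $W$ and centralizes $\bar J$.

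Let $Q$ be $\bar R$ or a fully normalized $\bar R$-essential subgroup. Then $W\le Z(\bar R)\le Q$, so $Q=W\times(Q\cap\bar J)$ and $t$ acts on $Q$. For $\alpha\in\Aut_{\bar\fs}(Q)$, the automorphism $t^{-1}t^\alpha$ centralizes $Q\cap\bar J$ and $Q/(Q\cap\bar J)$. It therefore lies in $O_p(\Aut_{\bar\fs}(Q))\le\Aut_{\bar S}(Q)$, and normalizes $W$. So $t^\alpha$ normalizes and inverts $W$, whence $W\alpha=[Q,t^\alpha]=W$. Now (1) follows from Lemma~\ref{alp}(i) and Proposition~\ref{facts}(ii).

\textbf{(2)} $\Aut_\fs(\hat S)=\Aut_G(\hat S)$, and so $\nn$ is $\Aut_\fs(\hat S)$-invariant.

Multiplying $\alpha\in\Aut_\fs(\hat S)$ by an element of $\Aut_G(\hat S)$, we may assume that it centralizes $\hat T$. It then centralizes $\hat S/\hat T$, and so lies in $O_p(\Aut_\fs(\hat S))\le\Aut_S(\hat S)$.

\textbf{(3)} $\nn$ and $\Aut_\fs(\hat S)$ generate the $\fs$-morphisms between subgroups of $\hat S$.

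By induction, it suffices to show that $\Aut_\fs(Q)=\gen{\Aut_\nn(Q),H_Q}$ for each fully normalized $\hat S$-essential subgroup $Q$. Here $H_Q$ is defined relative to $\hat S$. Put $Q_0=Q\cap\hat T$.

Suppose that $Q_0=\hat T$. Then $\Aut_{\hat S}(Q)$ centralizes $Q/\hat T$, and induces a normal $p$-subgroup of $\Aut_\fs(\hat T)$ on $\hat T$. So it lies in $O_p(\Aut_\fs(Q))$, against Lemma~\ref{alp}(iii). Thus $Q_0<\hat T$. The normalizer of $Q$ in $C_{\hat T}(Q_0)$ centralizes $Q/Q_0$ and $Q_0$, so the same lemma gives $C_{\hat T}(Q_0)\le Q_0$.

Let $P\in\Gamma$ contain $Q_0$. Then $V_P\le Q_0$, and we claim that $Q\le\hat P$. As $P$ is the only member of $\Gamma$ containing $Q_0$, the group $Q$ normalizes $V_P$, and so $Q\le T_\Gamma S^\Gamma$. Hence $[Q,T_\Gamma]\le D\le Z(Q)$.

Suppose that $y's'\in Q$, with $y'\in T_\Gamma\setminus P$ and $s'\in S^\Gamma$. Let $ys\in Z(Q)$, with $y\in T_\Gamma$ and $s\in S^\Gamma$. Then $y$ centralizes $V_P$, so $y\in P_\Gamma$. Also $[y,y']\in S^\Gamma$ is centralized by $M_P$, so $y\in Z(T)$ by \eqref{nat}. Thus $T_\Gamma$ centralizes $Z(Q)$ and $Q/Z(Q)$. Lemma~\ref{alp}(iii) gives $T_\Gamma\le Q_0\le P$, a contradiction. This proves the claim. Since $[\hat P,M_P]\le V_P$, it follows that $M_P$ acts on $Q$ by $\nn$-morphisms.

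Now let $\alpha\in\Aut_\fs(Q)$. By Lemma~\ref{basic} and Proposition~\ref{commute}, $\alpha|_{Q_0}$ is a composite of restrictions of elements of $\Aut_\fs(T)$ and of groups $M_P$. A group $M_P$ normalizes any $\Aut_\fs(T)$-conjugate of $Q_0$ contained in $P$, since that conjugate contains $V_P$. So we may move all the factors from $\Aut_\fs(T)$ to the right. By the claim, $\alpha=\mu\beta$, where $\mu\in\Aut_\nn(Q)$ and $\beta|_{Q_0}$ extends to $\hat T$.

Then $\Aut_{\hat T}(Q)$ and its conjugate under $\beta$ generate a group which centralizes $Q/Q_0$ and acts on $Q_0$ inside $\Aut_{\hat T}(Q_0)$. This is a $p$-group. By \eqref{sc} and Lemma~\ref{alp}(ii), $\beta$ extends to $QN_{\hat T}(Q)>Q$. So $\beta\in H_Q$, proving (3).

Finally, $\Aut_\nn(\hat S)=\Aut_H(\hat S)$. The $p$-group $C_S(\hat S)=C_J(\hat S)$ is normal in $G$, so $[C_S(\hat S),H]\le C_S(\hat S)\cap H\le Z(\hat S)$. This is the extension condition.
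\end{proof}

\begin{proposition}\label{quasi}
$\cc_\Gamma$ is a component of $\fs$, with center $Z_\Gamma:=T_\Gamma\cap\bigcap_{P\in\Gamma}C_P$.
\end{proposition}

\begin{proof}
By Theorem~\ref{normal}, $\cc_\Gamma$ is subnormal. Its hyperfocal subgroup contains each $V_P$ and covers $S_\Gamma/T_\Gamma$, so $\cc_\Gamma=O^p(\cc_\Gamma)$. By Lemma~\ref{rigid}, a toral element acts on $Z(T_\Gamma)$ as an element of some $M_P$. Thus $Z_\Gamma\le Z(\cc_\Gamma)$, and it remains to show that $\cc_\Gamma/Z_\Gamma$ is simple. We use tildes for images modulo $Z_\Gamma$.

Let $\mathcal M$ be a non-trivial normal subsystem of $\cc_\Gamma/Z_\Gamma$, supported on $N/Z_\Gamma$. Choose $z\in N\setminus Z_\Gamma$ with $[z,S_\Gamma]\le Z_\Gamma$. Then $z$ centralizes $\bar Y$, so $z\in T_\Gamma$. It centralizes every $P/C_P$, so $z\in Z(T_\Gamma)$. For some $P$ we have $z\notin C_P$. By strong closure and Lemma~\ref{MP}(i), $N$ contains $V_P$. It then contains $D$, and hence every $V_R$ with $R\in\Gamma$. So $T_\Gamma\le N$.

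Now $\Aut_{\mathcal M}(\tilde P_\Gamma)$ is normal in the automizer of $\tilde P_\Gamma$ and contains the group induced by $T_\Gamma$. So it contains $M_P$. By the extension axiom in $\mathcal M$, each element of $N_{M_P}(\Aut_Y(P))$ extends in $\mathcal M$ to $\tilde T_\Gamma$. This extension is induced by an element of $H_\Gamma$.

An element of $H_\Gamma$ centralizing $\tilde P_\Gamma$ commutes with $M_P$ and so centralizes $V_P$. It therefore lies in $T_\Gamma$, by Lemmas~\ref{rigid} and \ref{HG}. It follows that $\Aut_{\mathcal M}(\tilde T_\Gamma)=\Aut_{H_\Gamma}(\tilde T_\Gamma)$. The Sylow axiom now gives $N=S_\Gamma$, and the extension axiom gives $\Aut_{\mathcal M}(\tilde S_\Gamma)=\Aut_{H_\Gamma}(\tilde S_\Gamma)$. Hence $\mathcal M=\cc_\Gamma/Z_\Gamma$.
\end{proof}

\section{Identifying the Components}

\begin{proposition}\label{idss}
If $\Gamma$ is semisimple, then $S_\Gamma=T_\Gamma$, and $T_\Gamma/Z_\Gamma$ is isomorphic to a Sylow $p$-subgroup of $\PSL_3(q)$, or of $\PSp_4(q)$ with $q\ge4$ even.
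\end{proposition}

\begin{proof}
For $p$ odd, apply Lemma~\ref{split} and note that $Z_\Gamma\le D\cap C_P=1$. Let $p=2$ and $\Gamma=\{P,R\}$, so that $Z_\Gamma=D\cap C_P\cap C_R$. Put $V=V_P/Z_\Gamma$. Since $V_R$ is elementary abelian, $T_\Gamma/Z_\Gamma$ is the semidirect product of $V$ with a Sylow $2$-subgroup of $M_P$.

The group $C_V(M_P)=(D\cap C_P)/Z_\Gamma$ is $\Theta_R$-invariant, and embeds in the irreducible $\Theta_R$-module $D/(D\cap C_R)$. So it has order $1$ or $q$. In the first case $V$ is natural, and we obtain $\PSL_3(q)$. In the second case $q\ge4$, by Lemma~\ref{MP}(iii). For even $q\ge4$, the first cohomology group of the natural module has order $q$ \cite{JP}. Since $V=[V,M_P]$, this determines $V$ up to isomorphism. So $V$ is the module occurring as the unipotent radical of a maximal parabolic subgroup of $\PSp_4(q)$.
\end{proof}

\begin{proposition}\label{idaff}
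If $\Gamma$ is affine, then $\cc_\Gamma/Z_\Gamma\cong\dd(q,\pi)$ for some admissible $\pi$.
\end{proposition}

\begin{proof}
We work modulo $Z_\Gamma$, and in this proof write $S$, $T$ and $H$ for the images of $S_\Gamma$, $T_\Gamma$ and $H_\Gamma$. Fix $P\in\Gamma$, and put $V=V_P$ and $I=(C_P\cap T_\Gamma)/Z_\Gamma$. Choose a complement $\Theta$ to $S$ in $H$ which normalizes $V$. Identify $\Theta$ with $\F^\times$ through its action on $D$, and let $t$ be its involution.

The group $T$ has exponent $p$, being of class two and generated by elements of order $p$. Let $T_\ell$ be the preimage of the line $\ell$, an abelian normal subgroup of $H$. Then $T_\ell=D\times C_T(t)$. There are $\Theta$-invariant decompositions $C_T(t)=Y_0\times I$ and $V=X_0\times D$. Make the identifications
\[X_0=\F(-1),\qquad D=\F(1),\qquad Y_0=\F(2),\qquad U=S/T=\F(3)\]
in such a way that $[y,x]=xy$ and the $Y_0$-component of $[u,x]$ is $xu$.

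The involution of each $\Theta_Q$ centralizes $T_\ell/D$, and these involutions generate a group containing $U$. So $U$ centralizes $T_\ell/D$, and commutation gives a biadditive map $X_0\times U\to T_\ell/D$. Its image spans $T_\ell/D$, because $T=\gen{V^S}$.

\textbf{(1)} There is a normal subgroup $A$ of $H$ with $A\cap T=T_\ell$, $AT=S$ and $A'\le D$.

If $q=p$, then $T_\ell/D$ is cyclic, so $I=1$ and $|S|=p^4$. We take $A=C_S(T_\ell)$, which is abelian. Suppose that $q>p$. The group $S/T_\ell$ is inverted by $t$, and so is abelian. By Lemma~\ref{wt}(v), it contains a unique $\Theta$-invariant complement $A/T_\ell$ to $T/T_\ell$. By Lemma~\ref{wt}(ii), $A/D$ is abelian. This proves (1).

Since $D\le Z(S)$, we may regard $A$ as a Lie ring. The preimage $\tilde U$ of $[A/D,t]$ is inverted by $t$, so it is an abelian extension of $U$ by $D$. We have $A=\tilde U\oplus Y_0\oplus I$. By Lemma~\ref{wt}(i), $p\tilde u=au^{1/p}$ for some $a$, with $a=0$ unless $p=3$. The bracket on $Y_0\times\tilde U$ is $f(y,u)$ for some $b$, by Lemma~\ref{wt}(iii). Here $b=0$ if $q=p$.

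For $e\in I$, the map $u\mapsto[e,\tilde u]$ is an equivariant map $U\to D$. If it vanishes, then $e$ is central in $S$. It then lies in the image of every $C_Q$, and so is trivial. By Lemma~\ref{wt}(i), $I=0$ unless $p=3$, and in that case we may identify $I$ with a subgroup of $\F$ so that $[e,\tilde u]=eu^{1/3}$. This establishes \eqref{br}.

By Lemma~\ref{wt}(iv), we have $\tilde u^x=\tilde u+xu+g(x^3u)+d(x,u)$, where $g:\F\to I$ is additive and surjective, and $d(x,u)\in D$ is additive in $u$. As $X_0$ acts on $A$,
\[d(x+x',u)=d(x,u)+d(x',u)+xx'u.\]
So $d(x,u)-\frac12x^2u$ is biadditive. It is equivariant under $t$, which inverts $X_0$, $U$ and $D$, and so it vanishes.

Let $p=3<q$. Since $x=1$ preserves the bracket, $f(u,u')+g(u)u'^{1/3}$ is symmetric in $u$ and $u'$. Hence so is $(g(u)-bu^{1/9})u'^{1/3}$. Taking $u'=1$ gives $g(u)=bu^{1/9}+cu^{1/3}$ for some $c$. In all other cases $I=0$, and we put $c=0$.

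Thus $\pi=(a,b,c)$ is admissible and \eqref{act} holds. So $H$ is the group $S\Theta$ of Section~\ref{sec:ex}, and $M_P$ acts on $V\times I$ as $\SL(V)$ does there.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Each $\cc_\Gamma$ is a component by Proposition~\ref{quasi}. We have $T\cap S_\Gamma=T_\Gamma$, since $T$ centralizes $\bar Y$ while $S_\Gamma/T_\Gamma$ is faithful on it. By Propositions~\ref{idss} and \ref{idaff}, $\cc_\Gamma$ satisfies one of (i)--(iii).

Let $\cc$ be any other component, supported on $R$. By Propositions~\ref{facts}(iv) and \ref{global}, $T\cap R\le K_0$ and $(T\cap R)'\le O_p(\fs)\cap R\le Z(\cc)$. The image of $T\cap R$ in $\cc/Z(\cc)$ is then abelian and strongly closed. So it is normal, and hence trivial. Therefore the $\cc_i$ are exactly the $\cc_\Gamma$.

Part (a) and the first assertion of (b) follow from Proposition~\ref{global}. If $q_\Gamma=2$, then $S_\Gamma\cong\Dih(8)$. So outside the stated exceptions, Lemma~\ref{split} applies to every clique. Since $D_\Delta\le C_P$ whenever $P\in\Gamma\neq\Delta$, this gives $K_0=B\prod_\Gamma D_\Gamma$, and (b) holds.

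Suppose that $T\cap O_p(\fs)=1$. Then $B=1$ by (a), so $K_0$ is elementary abelian. Each $Z_\Gamma$ lies in $B$ by Proposition~\ref{commute}, and so is trivial. Hence each $\cc_\Gamma$ is simple and the product $\hat T$ is direct. Taking $A$ to be a complement to $Z(\hat T)$ in $K_0$ proves (c).
\end{proof}

\begin{proof}[Proof of Theorem E]
Let $\fs=\dd(q,\pi)$, with the notation of Section~\ref{sec:ex}. The $T$-essential subgroups are the $q$ conjugates of $P$, and $V_P=V$ and $C_P=I$. They form a clique $\Gamma$, which is affine because the conjugates of $\Theta$ generate $U\rtimes\Theta$. The elements $xu+g(x^3u)$ span $Y_0\oplus I$, since the two summands have no common $\Theta$-composition factor. Hence $T_\Gamma=T$, $S_\Gamma=S$ and $\cc_\Gamma=\fs$. By \eqref{br}, $Z_\Gamma=C_I(\tilde U)=1$. So $\fs$ is simple by Proposition~\ref{quasi}.

Suppose that $\fs=\fs_S(G)$ for a finite group $G$ of minimal order. Then $O_{p'}(G)=1$. A minimal normal subgroup of $G$ gives a non-trivial normal subsystem, which must be $\fs$. So $G$ is simple. By the theorem of Flores and Foote \cite{FF} (see \cite[Theorem II.12.12]{AKO}), if $G$ is simple and $O_p(\fs_S(G))=1$, then a proper non-trivial strongly closed subgroup has order $3$. This contradicts $|T|\ge q^3$, so $\fs$ is exotic.

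The proof of Proposition~\ref{idaff} recovers $\pi$ from $\fs$. The groups $P$, $\Theta$ and $X_0$ chosen there are unique up to conjugacy, and they determine $Y_0$ and $A$. What remains is the identification of the field, which accounts for Galois conjugacy, and the choice of coordinates.

The possible changes of coordinates rescale $X_0$, $U$, $Y_0$ and $D$ by $\alpha$, $\beta$, $\alpha\beta$ and $\alpha^2\beta$, for $\alpha,\beta\in\F^\times$. For $p=3$, substitute into $3\tilde u=au^{1/3}$ and $f(xu,u')+g(x^3u)u'^{1/3}$. This multiplies $a$, $b$ and $c$ by $\nu^6$, $\nu^5$ and $\nu^3$, where $\nu=(\alpha^3\beta)^{-1/9}$. For $p=5$, it multiplies $b$ by $\nu^3$, where $\nu=(\alpha^3\beta)^{-1/5}$. Every $\nu\in\F^\times$ occurs, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary A]
Let $\fs$ be simple, with $T$ non-abelian. Then $O_p(\fs)=1$, so $n\ge1$ by (c). Thus $\fs=\cc_1$ and $T=T_1$, and $T<S$ exactly in case (iii). Conversely, we take $T=S$ in cases (i) and (ii), and $T$ as in Section~\ref{sec:ex} in case (iii).
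\end{proof}

\begin{proof}[Proof of Corollary B]
Take $T=S$. Then $S_\Gamma=T_\Gamma$, so every clique is semisimple. By Lemma~\ref{split} and (b), $S=B\times\hat T$, and $\nn$ is the direct product of the simple systems $\cc_\Gamma$. Apply Proposition~\ref{facts}(v) to this decomposition of $S$. The factor of $O^{p'}(\fs)$ on $B$ has $O$ as a self-centralizing normal subgroup, and so is constrained. The system $\nn=O^{p'}(\nn)$ is normal and supported on $\hat T$, so it is the other factor.
\end{proof}

\begin{thebibliography}{GPSvB}
\bibitem[AOV]{AOV} K. K. S. Andersen, B. Oliver and J. Ventura, Reduced, tame and exotic fusion systems, \emph{Proc. Lond. Math. Soc.} 105 (2012).
\bibitem[Asc]{Asc} M. Aschbacher, The generalized Fitting subsystem of a fusion system, \emph{Mem. Amer. Math. Soc.} 209 (2011).
\bibitem[AKO]{AKO} M. Aschbacher, R. Kessar and B. Oliver, \emph{Fusion Systems in Algebra and Topology}, Cambridge University Press, 2011.
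\bibitem[vB]{vB} M. van Beek, Fusion systems and simple groups with class two Sylow $p$-subgroups, arXiv:2409.18870.
\bibitem[BLO]{BLO} C. Broto, R. Levi and B. Oliver, A geometric construction of saturated fusion systems, \emph{Contemp. Math.} 399 (2006).
\bibitem[CP]{CP} M. Clelland and C. Parker, Two families of exotic fusion systems, \emph{J. Algebra} 323 (2010).
\bibitem[DRV]{DRV} A. D\'iaz, A. Ruiz and A. Viruel, All $p$-local finite groups of rank two for odd prime $p$, \emph{Trans. Amer. Math. Soc.} 359 (2007).
\bibitem[FF]{FF} R. J. Flores and R. M. Foote, Strongly closed subgroups of finite groups, \emph{Adv. Math.} 222 (2009).
\bibitem[GG]{GG} R. Gilman and D. Gorenstein, Finite groups with Sylow $2$-subgroups of class two, I and II, \emph{Trans. Amer. Math. Soc.} 207 (1975).
\bibitem[Gol]{Gol} D. M. Goldschmidt, $2$-fusion in finite groups, \emph{Ann. of Math.} 99 (1974).
\bibitem[GPSvB]{GPSvB} V. Grazian, C. Parker, J. Semeraro and M. van Beek, Fusion systems related to polynomial representations of $\SL_2(q)$, arXiv:2502.20873.
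\bibitem[Hen]{Hen} E. Henke, Recognizing $\SL_2(q)$ in fusion systems, \emph{J. Group Theory} 13 (2010).
\bibitem[HLL]{HLL} E. Henke, A. Libman and J. Lynd, Punctured groups for exotic fusion systems, arXiv:2201.07160.
\bibitem[HP]{HP} D. R. Hughes and F. C. Piper, \emph{Projective Planes}, Springer, 1973.
\bibitem[Hup]{Hup} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.
\bibitem[JP]{JP} W. Jones and B. Parshall, On the $1$-cohomology of finite groups of Lie type, in \emph{Proceedings of the Conference on Finite Groups}, Academic Press, 1976.
\bibitem[Oli]{Oli} B. Oliver, Simple fusion systems over $p$-groups with abelian subgroup of index $p$: I, \emph{J. Algebra} 398 (2014).
\bibitem[Row]{Row} P. Rowley, Finite groups which possess a strongly closed $2$-subgroup of class at most two.
\bibitem[RV]{RV} A. Ruiz and A. Viruel, The classification of $p$-local finite groups over the extraspecial group of order $p^3$ and exponent $p$, \emph{Math. Z.} 248 (2004).
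\end{thebibliography}

\end{document}
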